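\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{all.levels}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\MMM}{{\mathscr M}}
\newcommand{\SSS}{{\mathscr S}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\tA}{\widetilde A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
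\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Modular symbols and ideals of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p\ge5$, Borisov, Gunnells and Popescu found explicit
quadrics that cut out $X_1(p)\subset\PP^{(p-3)/2}$ as a scheme. We
prove that they generate its homogeneous ideal in all degrees at least
four, and that the missing cubics are accounted for by cusp forms on
$\GL_3$. The scheme-theoretic statement extends to all levels
$N\ge5$, but no bound on the degree holds for all $N$.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

A congruence subgroup of $\SL_2(\ZZ)$ gives rise to a projective
curve, and its modular forms of a given weight map that curve to a
projective space. The search for the equations of such models goes
back to Klein's work on $X(7)$ and $X(11)$ (see \cite{AR}). There are
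now bounds on the degrees of generators and relations of the full ring
of modular forms \cite{Ru}, and equations at any given level can be
computed from Eisenstein series of weight one \cite{KM}. Closed
formulas valid at all levels are rarer.

Such formulas exist for the curve $X_1(N)$, $N\ge5$. Put $G=\ZZ/N\ZZ$,
$q=\ee^{2\pi\ii\tau}$ and $\xi=\ee^{2\pi\ii/N}$. For nonzero $a\in G$,
the Eisenstein series
\begin{align*}
s_a(\tau)&=\frac{\xi^a+1}{2(\xi^a-1)}-\sum_{k,n\ge1}q^{kn}(\xi^{ka}-\xi^{-ka}),\\
t_a(\tau)&=\frac1{12}-\sum_{k,n\ge1}nq^{kn}(\xi^{ka}+\xi^{-ka})
\end{align*}
have weights one and two. By \cite{BG1,BG2} they satisfy
$s_{-a}=-s_a$, $t_{-a}=t_a$ and
\begin{equation}\label{quad}
s_as_b+s_bs_c+s_cs_a+t_a+t_b+t_c=0\qquad(a+b+c=0,\ \ a,b,c\ne0).
\end{equation}
Let $A=A(N)$ be the graded $\CC$-algebra with these generators and
relations. Let $\mu$ be the natural map from $A$ to the ring
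$\MMM_*(N)$ of modular forms for $\Gamma_1(N)$, and let $K=K(N)$ be
its kernel. The $t_a$ can be eliminated (see the proof of Lemma
\ref{five}), so $A$ is the quotient of a polynomial ring in
$\lfloor(N-1)/2\rfloor$ variables by quadrics. For a prime $N=p$ these
are\footnote{The numerator $6$ is printed as $4$ in the arXiv version
of \cite{BGP}. It can be checked at $p=5$, where the equations must
hold identically.}
\begin{equation}\label{explicit}
(p-4)(s_as_b+s_bs_c+s_cs_a)=
\sum_{d=a,b,c}\Bigl(2s_d^2+\sum_{k\ne0,d}s_ks_{d-k}\Bigr)
-\frac6{p-2}\sum_{k\ne0}s_k^2 .
\end{equation}
Thus $K$ is the homogeneous ideal of the image of $X_1(N)$ modulo the
ideal generated by the quadrics.

Borisov, Gunnells and Popescu \cite{BGP} proved that \eqref{explicit}
cuts out $X_1(p)\subset\PP^{(p-3)/2}$ as a scheme. This says that
$K_k=0$ for large $k$, with no bound on $k$. They also found by
computer that $K$ is nonzero in some degree $k\ge3$ when $p=43$, and
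for no smaller prime. More recently Borisov and Roulleau \cite{BR} and
Baker \cite{Ba} obtained other equations, for $N\ge10$, by identifying
the complement of certain cusps in $X_1(N)$ with the realization space
of a matroid. Our main result determines $K(p)$ in every degree. We
write $\Gamma_0(n,p)$ and $\Gamma_1(n,p)$ for the stabilizers in
$\SL_n(\ZZ)$ of a line and of a nonzero vector in
$\Hom(\ZZ^n,\ZZ/p\ZZ)$.

\begin{thmA}
Let $p\ge5$ be a prime.
\begin{enumerate}
\item[(a)] The quadrics \eqref{explicit} generate the ideal of
$X_1(p)$ in every degree $k\ge4$, and $\mu:A_k\to\MMM_k(p)$ is an
isomorphism for these $k$.
\item[(b)] $K_3$ is dual to $\bigoplus_\chi
H^2_{\rm cusp}(\Gamma_0(3,p),\chi)$, where $\chi$ runs over the odd
Dirichlet characters modulo $p$.
\item[(c)] $K_1=0$, and $\dim K_2$ is the number of newforms $f$ of
weight two for $\Gamma_1(p)$ with $L(f,1)=0$.
\end{enumerate}
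In particular, the ideal of $X_1(p)$ is generated by quadrics and cubics.
\end{thmA}

Part (c) is essentially contained in \cite{BG2}. The example $p=43$
shows that the bound in (a) is optimal, and (b) explains that example.
We also remove the primality hypothesis from the theorem of \cite{BGP}.

\begin{thmB}
For every $N\ge5$ the forms $s_a$ embed $X_1(N)$ in projective space,
and the relations \eqref{quad} cut out the image as a scheme.
\end{thmB}

Part (a), however, is false at composite levels, even with four
replaced by any other constant. For instance, $K_k(37^r)\ne0$ for
$2\le k\le2r$ (Proposition \ref{unbounded}).

Several of our tools come from other work. The Kronecker function was
used as a modular symbol in \cite{Za,Pa}; see \cite{BCG} for higher
rank. Lemma \ref{five} is a form of the observation of Lekili and
Polishchuk \cite{LP} that their moduli space of genus one curves with
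five marked points is an affine space. The study of triple products
through the cohomology of $\GL_3(\ZZ)$ follows Goncharov's treatment
of multiple zeta values of depth three \cite{Go}. The graded pieces of
the quotient $H$ of $A$ used below are the groups $\mathcal M_n^-$ of
Kontsevich, Pestun and Tschinkel \cite{KPT}, who related them to
arithmetic groups and predicted the first two parts of Proposition
\ref{higher}.

In Section \ref{kronecker} we lift the Kronecker function and its
three-term identity to $A$. Linear forms on $A$ then give modular
symbols for $\GL_n(\ZZ)$, and we compute the relevant spaces of
symbols in Section \ref{symbols}. Some of the symbols have poles, and
in Section \ref{residues} their residues yield further relations.
Section \ref{ideal} contains the proof of the main theorem, and Section
\ref{composite} treats composite levels.

\section{Elliptic functions and the quadratic algebra}\label{kronecker}

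In this section $N\ge5$ is arbitrary. Adjoin to $A$ a variable $t_0$ of
degree two, and extend $\mu$ to $\tA=A[t_0]$ by $\mu(t_0)=E_2/12$. The
kernel is now $K[t_0]$, since $E_2$ is transcendental over
$\MMM_*(N)$. Put $s_0=0$, $w_0=t_0$, and
$$\wp_a=s_a^2-2t_a,\qquad w_a=t_0-\wp_a\qquad(a\ne0).$$
Let $\delta_a$ be $1$ for $a=0$ and $0$ otherwise. Then $\tA$ is
presented by generators $s_a,t_a,w_a$ $(a\in G)$, their parities, and
the relations
\begin{equation}\label{quad0}
s_as_b+s_bs_c+s_cs_a+t_a+t_b+t_c=\delta_aw_b+\delta_bw_c+\delta_cw_a
\qquad(a+b+c=0).
\end{equation}
Summing over all triples gives
\begin{equation}\label{trace}
\sum_{a\in G}w_a=N\sum_{a\in G}t_a.
\end{equation}
Let $U\subset\tA$ be the ideal generated by all $t_a$ and $w_a$, and put
$H=H(G)=\tA/U$. This algebra is generated by elements $s_a=-s_{-a}$,
subject to $s_as_b+s_bs_c+s_cs_a=0$ for all $a+b+c=0$. In particular
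$s_a^2=0$ in $H$.

Let $\vartheta(z)$ be the odd Jacobi theta function, scaled to vanish on
the lattice $2\pi\ii(\ZZ+\ZZ\tau)$, and let $\wp,g_2,g_3$ belong to this
lattice. With $\sigma(x)=\frac12\coth\frac x2$, the Kronecker function
is \cite{Za}
\begin{equation}\label{expansion}
F(x,y)=\frac{\vartheta'(0)\vartheta(x+y)}{\vartheta(x)\vartheta(y)}
=\sigma(x)+\sigma(y)-\sum_{k,n\ge1}q^{kn}(\ee^{kx+ny}-\ee^{-kx-ny}).
\end{equation}
The functions $s=\vartheta'/\vartheta$ and $t=(s^2-\wp)/2$ take the values
$s_a(\tau)$ and $t_a(\tau)$ at $2\pi\ii a/N$. Writing $t_0$ for
$E_2/12$, we have $s'=t_0-\wp$, $s(z+\log q)=s(z)-1$, and
\begin{equation}\label{exp}
yF(z,y)=\exp\bigl(s(z)y-\wp(z)y^2/2-\wp'(z)y^3/6+\cdots\bigr),
\end{equation}
where the remaining coefficients are polynomials in $\wp,\wp',g_2,g_3$.
If $z_1+z_2+z_3=0$, then by the addition theorem the points
$(\wp(z_i),\wp'(z_i))$ lie on a line $Y=\lambda X+\nu$, where
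\begin{equation}\label{line}
\lambda=-2\sum_is(z_i),\qquad
4X^3-g_2X-g_3-(\lambda X+\nu)^2=4\prod_i(X-\wp(z_i)).
\end{equation}
The coefficient of $X^2$ gives the relation \eqref{quad} for the
functions $s$ and $t$.

\begin{lemma}\label{five}
Let $R$ be the ring of functions of $\tau,z_1,\dots,z_5$ generated by
$t_0$ and all $s(z_i-z_j)$, $t(z_i-z_j)$ with $i\ne j$. For any distinct
$a_1,\dots,a_5\in G$ there is a homomorphism $R\to\tA$ that sends these
generators to $t_0$, $s_{a_i-a_j}$, $t_{a_i-a_j}$. The ring $R$ contains
$g_2$, $g_3$ and $\wp'(z_i-z_j)$. Their images
$g_2,g_3,\wp'_{a_i-a_j}$ are elements of $A$ of degrees $4,6,3$ that
depend only on the indicated subscripts, and $\wp'_a\in U$.
\end{lemma}

\begin{proof}
Write $\wp_{ij}=\wp(z_i-z_j)$. Fix four of the indices, and consider the
subring generated by the corresponding $\wp_{ij}$ and slopes
$\lambda_{ijk}$. We have
$$\wp'_{ji}+\wp'_{jk}=\lambda_{ijk}(\wp_{jk}-\wp_{ij}).$$
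For fixed $j$ these three equations express each $\wp'_{ji}$ as a
combination of products $\lambda\wp$. The subring is therefore stable
under the $\partial/\partial z_i$, and so contains
$g_2=12\wp^2-2\wp''$ and $g_3=4\wp^3-g_2\wp-\wp'^2$.

The functions $t_0,g_2,g_3$ are algebraically independent. So are
$\wp(z)$ and $s(z)$ for fixed $\tau$, by the quasi-periodicity of $s$.
Hence $R$ has transcendence degree at least $3+2\cdot4=11$. Now consider
the abstract ring on the generators of $R$, subject only to their
parities and the ten relations \eqref{quad}. The inclusion matrix of
pairs and triples in a set of five elements is invertible, as it is the
adjacency matrix of the Petersen graph. So the ten relations simply
eliminate the ten $t(z_i-z_j)$, and the abstract ring is a polynomial
ring in eleven variables. It therefore equals $R$, and the homomorphism
exists.

The function $\wp'_{12}$ can be written without using any chosen one of
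$z_3,z_4,z_5$. Its image is thus unchanged when one of $a_3,a_4,a_5$ is
replaced. It is also unchanged when these are permuted, or when all
$a_i$ are translated, so it depends only on $a_1-a_2$. The same argument
applies to $g_2$ and $g_3$.
\end{proof}

By \eqref{exp}, the coefficients of $F(z+x,y)$ at $x=y=0$ are
polynomials in $t_0$, $g_2$, $g_3$, $s(z)$, $\wp(z)$, $\wp'(z)$. Those of
$F(x,y)$ are polynomials in $t_0,g_2,g_3$. Using the former for $a\ne0$
and the latter for $a=0$, we obtain series
$$F_a(x,y)=\frac{\delta_a}x+\frac1y+\sum_{i,j\ge0}e_{ij}(a)x^iy^j,
\qquad e_{ij}(a)\in\tA_{i+j+1},$$
which $\mu$ takes to $F(x+2\pi\ii a/N,y)$. They satisfy
$F_{-a}(-x,-y)=-F_a(x,y)$. Here $e_{00}=s$, $e_{01}=t$, $e_{10}=w$, and
for $a\ne0$
$$e_{20}=-\wp'/2,\qquad e_{11}=sw-\wp'/2,\qquad
e_{02}=(2st-2s\wp-\wp')/6.$$
The last three elements vanish for $a=0$, so they always lie in $U$.

\begin{proposition}\label{fay.prop}
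For all $a,b\in G$ we have
\begin{equation}\label{fay}
\begin{split}
F_a(x_1,y_1)F_b(x_2,y_2)={}&F_a(x_1,y_1-y_2)F_{a+b}(x_1+x_2,y_2)\\
&+F_{a+b}(x_1+x_2,y_1)F_b(x_2,y_2-y_1).
\end{split}
\end{equation}
Moreover, $\tA$ has a derivation $D$ with $Ds_a=e_{11}(a)$,
$Dt_a=2e_{12}(a)$ and $Dw_a=2e_{21}(a)$.
\end{proposition}

\begin{proof}
Without subscripts, \eqref{fay} is Fay's identity for $F$ (see
\cite{Po}). In it replace $x_1,x_2$ by $x_1+z_i-z_j$ and $x_2+z_j-z_k$,
where $i,j,k$ need not be distinct. Expand and apply Lemma \ref{five}.

The operator $\partial_{x_1}\partial_{y_1}+\partial_{x_2}\partial_{y_2}$
commutes with both substitutions in \eqref{fay}. Hence the series
$F_a+\epsilon\,\partial_x\partial_yF_a$ satisfy \eqref{fay} modulo
$\epsilon^2$. They have the same polar parts and parity as the $F_a$.
The part of \eqref{fay} of bidegree $(0,0)$ in $(x,y)$ is
\eqref{quad0}, so $D$ respects the defining relations of $\tA$.
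\end{proof}

\section{Modular symbols and cohomology}\label{symbols}

Until the end of Section \ref{ideal}, $N=p$ is prime and $m=(p-1)/2$.
Let $d_k$ be the dimension of the space of cusp forms of weight $k$ for
$\Gamma_1(p)$. Then $\dim\MMM_2(p)=d_2+2m-1$, and
$\dim\MMM_k(p)=d_k+2m$ for $k\ge3$.

\begin{definition}
A \emph{symbol of rank $n$} is a function $\Theta(a,x,y)$ of $n$ triples
$(a_i,x_i,y_i)\in G\times\CC^2$, rational in $x$ and polynomial in $y$,
which is symmetric in the triples, odd in each triple, and satisfies in
the first two triples the same three-term relation as the product in
\eqref{fay}.
\end{definition}

Let $P_{ij}$ be the space of polynomials of bidegree $(i,j)$ in $(x,y)$.
For $P\subset P_{ij}$, let $\SSS_n(P)$ be the space of symbols with
values in $P$. By definition, $\SSS_n(\CC)$ is the dual of $H_n$.

The Steinberg module $\St_n$ is the top reduced homology of the Tits
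building of $\QQ^n$. Each basis of $\QQ^n$ gives a class
$[v_1,\dots,v_n]$, which is alternating and depends only on the lines
$\QQ v_i$. By Bykovskii's theorem (see \cite{CP}), $\St_n$ is presented
by the classes of the bases of any fixed lattice $\Lambda$, these
symmetries, and the relations
$$[v_1,v_2,\dots]=[v_1,v_1+v_2,\dots]+[v_1+v_2,v_2,\dots].$$
Let $\phi\in\Hom(\Lambda,G)$, $x\in(\CC^n)^*$ and $y\in\CC^n$. A symbol
$\Theta$ thus defines a linear map $\Theta_\Lambda$ from $\St_n$ to
functions of $(\phi,x,y)$. Its value on a positively oriented basis of
$\Lambda$ is $\Theta$ in the coordinates $a_i=\phi(v_i)$, $x_i=x(v_i)$,
$y=\sum y_iv_i$. For $\GL_n$-stable $P$ this identifies
\begin{equation}\label{hom}
\SSS_n(P)=\Hom_{\GL_n(\ZZ)}(\St_n,W),\qquad
W=\{\text{functions }G^n\to P\otimes\det\}.
\end{equation}

Let $\eps_1,\dots,\eps_n$ be the standard basis. For $l$ prime to $p$ the
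Hecke operator is
$$T_l\Theta=\sum_{[\ZZ^n:\Lambda]=l}\Theta_\Lambda[\eps_1,\dots,\eps_n],$$
and the diamond operator $\langle l\rangle$ replaces $a$ by $la$. On
bihomogeneous symbols of rank two the operators $\langle d\rangle T_l$
span the usual Hecke algebra. In rank two we also put
$$\omega_a(\Psi)=\Psi\bigl((0,a),(1,0),(0,1)\bigr)\qquad(a\ne0).$$

\begin{lemma}\label{rank2}
Let $P\subset P_{ij}$ be the irreducible $\GL_2$-module generated by
$x_1^iy_2^j$, and suppose $k=i+j+2\le4$. Then $\SSS_2(P)$ is the direct
sum of one Hecke eigenline for each newform of weight $k$ for
$\Gamma_1(p)$ and of the Hecke-stable space of boundary symbols
$$h(a_1,a_2)x_1^iy_2^j+h(a_2,a_1)x_2^iy_1^j,$$
where $h(a,b)=h(a,a+b)=(-1)^{i+1}h(-a,b)=(-1)^{j+1}h(a,-b)$. In
particular,
$$\dim H_2=d_2,\qquad\dim\SSS_2(P_{01})=d_3+m,\qquad
\dim\SSS_2(P_{02})=d_4.$$
If $i=1$, then $\omega_a$ is nonzero on each cuspidal eigenline.
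\end{lemma}

\begin{proof}
With $\SL_2(\ZZ)$ in place of $\GL_2(\ZZ)$, the space \eqref{hom} consists
of the classical modular symbols of weight $k$ for $\Gamma_1(p)$ and for
$\SL_2(\ZZ)$. The latter group has no cusp forms of this weight. By the
Eichler--Shimura theorem (see \cite{AS}) this space is the sum of the
boundary symbols and the periods of holomorphic and antiholomorphic cusp
forms. The matrix $\iota=\mathrm{diag}(-1,1)$ interchanges the last two
summands, which gives the decomposition. A boundary symbol has the form
$[v_1,v_2]\mapsto\beta(v_1)-\beta(v_2)$, where $\beta(\eps_1)\in W$ is
fixed by the stabilizer of $\QQ\eps_1$. This means that
$\beta(\eps_1)=h\,x_1^iy_2^j$ with $h$ as stated. The dimensions follow,
because $h(a,b)$ is independent of $b$ for $a\ne0$.

If $i=1$, then $\omega_a$ is invariant under $\iota$. Its value on the
line of a newform $f$ is therefore a nonzero multiple of an extreme
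period $\int_0^{\ii\infty}f(\tau)\tau^r\,d\tau$, $r\in\{0,k-2\}$, that is,
of $L(f,1)$ or $L(f,k-1)$. These values are nonzero by the functional
equation, together with the Euler product for $k=4$ and \cite{JS} for
$k=3$.
\end{proof}

\begin{proposition}\label{higher}
\leavevmode
\begin{enumerate}
\item[(a)] $H_3^*\cong\bigoplus_{\chi\text{ odd}}
H^2_{\rm cusp}(\Gamma_0(3,p),\chi)$.
\item[(b)] $H_4=0$.
\item[(c)] Every element of $\SSS_3(P_{01})$ has the form
$$\psi(s_{a_2}s_{a_3})y_1+\psi(s_{a_1}s_{a_3})y_2+\psi(s_{a_1}s_{a_2})y_3,
\qquad\psi\in H_2^*.$$
\end{enumerate}
\end{proposition}

\begin{proof}
The Borel--Serre enlargement of the symmetric space is contractible, and
its boundary has the homotopy type of the Tits building \cite{BS}. So
\eqref{hom} is the compactly supported cohomology, in degree $n-1$, of
the quotient by $\GL_n(\ZZ)$ with coefficients in $W$. We get an exact
sequence
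$$H^{n-2}_\partial\longrightarrow\SSS_n(P)\longrightarrow
H^{n-1}_!\longrightarrow0,$$
whose outer terms are the boundary and the interior cohomology.

\emph{The boundary.} The group $H_\partial^{n-2}$ is filtered by
subquotients of the groups $H^{n-b}(Q,W)$, where $Q\subset\GL_n(\ZZ)$ is a
block upper triangular subgroup with $b\ge2$ blocks. Since $p$ is prime,
every $Q$-orbit in $G^n$ contains a $\phi$ that vanishes on all blocks
but at most one. Its stabilizer is the semidirect product of a lattice in
the unipotent radical and a block diagonal group $L_\phi$. All factors of
$L_\phi$ but at most one are \emph{full}, that is, equal to $\GL_r(\ZZ)$.
The remaining factor has finite index in $\GL_r(\ZZ)$, and contains an
element of determinant $-1$ if $r\ge2$. By Shapiro's lemma and the
Hochschild--Serre spectral sequence, we must examine the groups
$$E^{i,j}=H^i\bigl(L_\phi,H^j(\uu,P)\otimes\det\bigr),\qquad i+j=n-b,$$
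where $\uu$ is the Lie algebra of the unipotent radical.

Let $P=\CC$ and $n\in\{3,4\}$. We have $H^*(\GL_r(\ZZ),\det)=0$ for
$r\le3$, and some factor is full, so $E^{i,0}=0$. The term $E^{0,1}$
occurs only when there is a block of size two. Under that block
$H^1(\uu)$ is a sum of trivial and irreducible two-dimensional
representations, so its twist by $\det$ has no invariants. There remain
$E^{0,2}$ and $E^{1,1}$ for $n=4$, $b=2$. The first vanishes, since
$\Lambda^2\uu^*$ has no one-dimensional constituent. For blocks of sizes
$2,2$, the second vanishes because the central element $-1$ of a full
factor acts by $-1$. For sizes $3,1$, it vanishes because subgroups of
finite index in $\SL_3(\ZZ)$ have no $H^1$ with finite-dimensional complex
coefficients \cite[\S16]{BMS}. Thus $H_\partial^{n-2}=0$.

Now let $P=P_{01}$ and $n=3$. For three blocks $P^\uu=\CC y_3$, and one of
the first two factors is full, so $E^{0,0}=0$. For two blocks,
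$H^1(\uu,P)$ is irreducible of dimension three by Kostant's theorem
\cite[III.3.1]{BW}, so $E^{0,1}=0$. For sizes $(1,2)$ we have
$P^\uu=\langle y_2,y_3\rangle$. The element $-1$ of either factor acts on
$P^\uu\otimes\det$ by $-1$, so $E^{1,0}=0$. For sizes $(2,1)$ we have
$P^\uu=\CC y_3$, and $E^{1,0}$ vanishes unless $\phi$ is nonzero on the
first block. There is one such orbit, and for it $E^{1,0}$ consists of
the homomorphisms $c:\Gamma_1(p)\to\CC y_3$ that change sign under
$\iota$.

A class in $H^1_\partial$ gives such a $c$ whose restriction to the
upper triangular group is zero in cohomology, and likewise for the
$Q$-conjugates of that group. So $c(u)\in(u-1)P$ for every unipotent
$u\in\Gamma_1(p)$. Since $(u-1)P\subset\langle y_1,y_2\rangle$, this
forces $c(u)=0$. Hence $c$ lies in one eigenspace of $\iota$ on
$H^1(X_1(p),\CC)$, and $\dim H_\partial^1\le d_2$.

\emph{The interior.} By Shapiro's lemma, $H_!^{n-1}$ is a summand of the
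interior cohomology of $\Gamma_1(n,p)$ and $\SL_n(\ZZ)$ with coefficients
in $P$. Interior classes are represented by square-integrable harmonic
forms, and these come from the discrete spectrum \cite{BoG}. For $n=3$ and
$P=P_{01}$ there are no such forms, because $P$ is not isomorphic to its
conjugate dual \cite[II.6.12]{BW}. Hence $\dim\SSS_3(P_{01})\le d_2$.
Direct substitution shows that the functions in (c) are symbols. They
form a space of dimension $d_2$, which proves (c).

Let $P=\CC$. By \cite{MW}, the discrete spectrum of $\GL_n$ for $n=3,4$
consists of cuspidal representations, characters, and, for $n=4$,
quotients of the representations induced from
$\pi|\cdot|^{1/2}\otimes\pi|\cdot|^{-1/2}$ with $\pi$ cuspidal on $\GL_2$.
Characters contribute the cohomology of $\mathrm{SU}(n)/\mathrm{SO}(n)$,
which lies in degrees $0,5$ for $n=3$ and $0,4,5,9$ for $n=4$. So for
$n=3$ the group $H_!^2$ is the cuspidal cohomology. The invariants of
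$-1\in\GL_3(\ZZ)$ in $W$ are the odd functions on $G^3$, and (a) follows.

For $n=4$, cuspidal representations contribute only in degrees $4$ and
$5$ \cite[Lemme 3.14]{Cl}. Suppose that a representation of the third
kind contributes. Then the induced representation has a vector fixed by
the stabilizer of some $\phi\in G^4$ in $\GL_4(\widehat\ZZ)$. The
description of the $Q$-orbits above holds over $\widehat\ZZ$ as well. One
factor of $L_\phi$ is always full, so $\pi$ is unramified at every prime.
The infinitesimal character of the induced representation must be
$(\pm\frac32,\pm\frac12)$, so that of $\pi$ is $(1,-1)$. Thus $\pi$ comes
from a cusp form of weight three and level one. There are none, and (b)
follows.
\end{proof}

\section{Residues and Hecke operators}\label{residues}

Let $J^r\subset\tA$ be the ideal spanned by the monomials in the
$e_{ij}(a)$ whose second indices add up to at least $r$. Fix
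$j\in\{0,1\}$ and a linear form $\Phi$ on $\tA_{3+j}$ that vanishes on
$J^{j+1}_{3+j}$. Extend $\Phi$ by zero to the other degrees. Put
$f_a=F_a-1/y$, and let $\Psi$ and $\Theta$ be the parts of degree $j$ in
$y$ of
$$\Phi\Bigl(\prod_{i=1}^nf_{a_i}(x_i,y_i)\Bigr)$$
for $n=2$ and $n=3$ respectively. They have degrees $1$ and $0$ in $x$.

Both are symbols. Indeed, $1/y$ satisfies \eqref{fay} by itself, so the
$f_a$ satisfy it up to cross terms, whose part of degree $r$ in $y$ has
coefficients in $J^{r+1}$. This property survives multiplication by a
third factor $f_a$, and $\Phi$ kills these terms in degree $j$.

The existence of $\Theta$ imposes strong conditions on $\Psi$.

\begin{proposition}\label{key}
We have $\omega_a(T\Psi)=0$ for all $a\ne0$ and all $T$ in the Hecke
algebra.
\end{proposition}

\begin{proof}
Let $v$ be a primitive vector of a lattice $\Lambda\subset\QQ^3$, and use
it to orient $\QQ^3/\QQ v$. Passing to the link of the vertex $\QQ v$ in
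the building defines a map $\partial_v$ from $\St_3$ to the Steinberg
module of $\QQ^3/\QQ v$. It sends $[v,v_2,v_3]$ to $[v_2,v_3]$, and kills
the classes of bases with no member proportional to $v$. For every
$\gamma\in\St_3$, the function $\Theta_\Lambda(\gamma)$ has at most simple
poles, all of them along planes of the form $x(v)=0$, and
\begin{equation}\label{res}
x(v)\,\Theta_\Lambda(\gamma)\big|_{x(v)=0}
=\delta_{\phi(v)}\,\Psi_{\Lambda/\ZZ v}(\partial_v\gamma).
\end{equation}
For the class of a basis of $\Lambda$ this is immediate from the
definitions, and such classes generate $\St_3$.

Fix $a\ne0$ and $l$ prime to $p$, and take $\phi=(0,0,a)$. If $\Lambda$ has
index $l$ in $\ZZ^3$, then $\phi$ is nonzero on $\Lambda\cap\QQ\eps_3$. So
by \eqref{res}, $x_1x_2\Theta_\Lambda[\eps_1,\eps_2,\eps_3]$ is a
polynomial, and we may define
$$\rho(x_1,x_2)=(T_l\Theta)\bigl((0,0,a),(x_1,x_2,0),(0,0,1)\bigr).$$
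This function has degree zero, is symmetric, and is odd in each variable.
Hence $\rho=c\,(x_1/x_2+x_2/x_1)$ for a constant $c$. The three-term
relation gives
$$0=\rho(x_1,x_1+x_2)+\rho(x_1+x_2,x_2)-\rho(x_1,x_2)=3c.$$

We now compute $c$ as the value of $x_1\rho$ at $(0,1)$. Given $d\mid l$
and a sublattice of index $l/d$ in $\ZZ^3/\ZZ\eps_1$, there are $d^2$
lattices $\Lambda$ with this image and with
$\Lambda\cap\QQ\eps_1=d\ZZ\eps_1$. Formula \eqref{res} with $v=d\eps_1$
gives
$$0=c=\sum_{d\mid l}d\,\omega_a(T_{l/d}\Psi).$$
By induction on $l$ we get $\omega_a(T_l\Psi)=0$. Finally,
$\omega_a\circ\langle d\rangle=\omega_{da}$.
\end{proof}

Put $\sigma_a(x)=\sigma(x+2\pi\ii a/p)$. The partial fraction expansion of
$\sigma$ shows that, for an odd character $\chi$, the sums
$\sum\chi(a)\sigma_a(0)$ and $\sum\chi(a)\sigma_a''(0)$ are nonzero
multiples of $L(1,\chi)$ and $L(3,\chi)$. Therefore
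\begin{equation}\label{invertible}
\text{the matrices }\bigl(\sigma_{da}(0)\bigr)\text{ and }
\bigl(\sigma''_{da}(0)\bigr),\ 1\le a,d\le m,\text{ are invertible.}
\end{equation}

\begin{proposition}\label{wt3}
For all $a,b\in G$ we have $w_as_b\in J^1$. Consequently $U_3=J^1_3$.
\end{proposition}

\begin{proof}
Take $j=0$, so that
$$\Psi=\Phi(w_{a_1}s_{a_2})\,x_1
+\delta_{a_1}\Phi(e_{20}(a_2))\,x_2^2/x_1+(1\leftrightarrow2).$$
We show that $\Psi=0$. For $d\ne0$ let $C_d$ be the part of degree one of
$\sigma_{da_1}(x_1)\sigma_{da_2}(x_2)$. The addition formula for $\coth$
shows that $C_d$ is a symbol, and $C_{-d}=-C_d$. By \eqref{invertible},
some combination $C$ of $C_1,\dots,C_m$ has the same polar terms as
$\Psi$. Lemma \ref{rank2} now gives
$$\Psi=C+B+\sum_f\Psi_f,$$
where $B$ is a boundary symbol and the $\Psi_f$ lie on the cuspidal
eigenlines. The function $h$ attached to $B$ has the form
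$h(a,b)=\delta_ah(0,b)$.

Let $l\ne p$ be a prime. Subdividing the positive quadrant into cones
spanned by bases of $\Lambda$, we see that $(C_d)_\Lambda[\eps_1,\eps_2]$
is the part of degree one of $\sum\xi^{d\phi(v)}\ee^{x(v)}$. Here $v$ runs
over the nonzero points of $\Lambda$ in the quadrant, with weight $1/2$ on
its two edges. A vector of $l\ZZ^2$ lies in all $l+1$ sublattices of index
$l$, and any other vector lies in exactly one. Hence
$T_lC_d=C_d+l^2C_{ld}$. Summing $\beta(\eps_1)$ over the lattices with
bases $(\eps_1,l\eps_2)$ and $(l\eps_1,\eps_2+r\eps_1)$, $0\le r<l$, gives
$T_lB=(\langle l\rangle+l^2)B$.

Choose $l\equiv-1\bmod p$. Then $T_l$ acts on $C$ by $1-l^2$, on $B$ by
$l^2-1$, and on the $\Psi_f$ by numbers of absolute value at most $2l$.
Together with multiplicity one, this shows that each of $C$, $B$, $\Psi_f$
has the form $T\Psi$. By Proposition \ref{key} each is killed by all
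$\omega_a$. Since $\omega_a(C_d)=\sigma_{da}(0)/12$, we get $C=0$ from
\eqref{invertible}. Since $\omega_a(B)=h(0,a)$, we get $B=0$. Lemma
\ref{rank2} gives $\Psi_f=0$.

Thus $U_3\subset J^1_3$. Conversely, $J^1_3$ is spanned by the $t_as_b$,
$e_{11}(a)$ and $e_{02}(a)$, which lie in $U$.
\end{proof}

\begin{proposition}\label{wt4}
The subspace $J^2_4+D\tA_2$ has codimension at most $m-1$ in $\tA_4$.
\end{proposition}

\begin{proof}
By Proposition \ref{higher}(b) we have $\tA_4=U_4$. Since
$\tA_2=A_1^2+\CC t_0$ and $t_0\in J^1$, Proposition \ref{wt3} gives
$\tA_4=J^1_4$. As $2e_{21}(a)=Dw_a$, the quotient of $\tA_4$ by our
subspace is spanned by the monomials
\begin{equation}\label{monomials}
w_at_b,\qquad e_{11}(a)s_b,\qquad t_as_bs_c.
\end{equation}
Let $\Phi$ be a linear form on this quotient, and take $j=1$. Then
$$\Psi=\Phi(w_{a_1}t_{a_2})\,x_1y_2+\Phi(e_{11}(a_1)s_{a_2})\,x_1y_1
+(1\leftrightarrow2).$$
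Because $\Phi$ kills $D(s_{a_1}s_{a_2})$, this symbol takes values in the
irreducible module $\langle x_1y_2,\,x_2y_1,\,x_1y_1-x_2y_2\rangle$. Its
cuspidal components vanish by Proposition \ref{key}, multiplicity one and
Lemma \ref{rank2}. So it is a boundary symbol:
$$\Phi(e_{11}(a)s_b)=0,\qquad\Phi(w_at_b)=h(a,b).$$
For $a\ne0$, $h(a,b)$ is an even function of $a$ alone. Since $\Phi$ kills
all $t_at_b$, the relations $w_0=t_0$ and \eqref{trace} give $h(0,b)=0$
and $\sum_ah(a,b)=0$. So $h$ lies in a space of dimension $m-1$, and it
remains to show that $h=0$ implies $\Phi=0$.

If $h=0$, then $\Psi=0$, and $\Theta$ has no poles by \eqref{res}.
Proposition \ref{higher}(c) gives $\Phi(t_as_bs_c)=\psi(s_bs_c)$ for some
$\psi\in H_2^*$. Consider the ring homomorphism $\tA\to\CC^m$,
$u\mapsto\bar u$, whose $d$-th component multiplies all subscripts by $d$,
applies $\mu$, and sets $q=0$. By \eqref{expansion} this component takes
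$F_a$ to $\sigma_{da}(x)+\sigma(y)$. Hence $\bar t_a=1/12$ and
$\bar e_{11}(a)=\bar e_{02}(a)=0$. By \eqref{invertible} the map identifies
$A_1$ with $\CC^m$, so $\psi$ becomes a symmetric bilinear form on
$\CC^m$. Checking on the spanning set of $J^1_3$, we find
$$\Phi(us)=12\,\psi(\bar u,\bar s)\qquad(u\in J^1_3,\ s\in A_1).$$

By Proposition \ref{wt3} we may take $u=w_1s'$ with $s'\in A_1$. The left
side is then symmetric in $s$ and $s'$, so multiplication by $\bar w_1$ is
self-adjoint for $\psi$. The components $1/(4\sin^2(\pi d/p))$ of
$\bar w_1$ are distinct. Therefore $\psi$ is diagonal, say with entries
$c_d$. Since $s_a^2=0$ in $H$, we have
$$\sum_{d=1}^mc_d\cot^2(\pi ad/p)=0\qquad\text{for all }a\ne0.$$
For an even character $\chi$, the sum $\sum\chi(a)\cot^2(\pi a/p)$ is
positive if $\chi$ is trivial, and is a nonzero multiple of $L(2,\chi)$
otherwise. So all $c_d$ vanish, and $\Phi$ kills all the monomials
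\eqref{monomials}.
\end{proof}

\section{The ideal of the modular curve}\label{ideal}

We use the following results of Borisov and Gunnells \cite{BG2,BG3}. The
map $\mu:A_k\to\MMM_k(p)$ is onto for $k\ge3$. Its image for $k=2$ is
spanned by the Eisenstein series and the newforms with $L(f,1)\ne0$. Every
cusp form of weight three is a linear combination of the
$\mu(e_{20}(a))$ and $\mu(w_as_b)$. The last statement is the weight three
case of the main theorem of \cite{BG3}, whose series
$\tilde s^{(k)}_{a/p}$ are, up to scalars, the Fourier transforms in $a$
of our $\mu(e_{k-1,0}(a))$.

\begin{theorem}\label{main}
Let $p\ge5$ be a prime.
\begin{enumerate}
\item[(a)] For $k\ge4$ we have $K_k=0$ and $A_k\cong\MMM_k(p)$.
\item[(b)] $K_3\cong H_3$, and this space is dual to
$\bigoplus_{\chi\text{ odd}}H^2_{\rm cusp}(\Gamma_0(3,p),\chi)$.
\item[(c)] $K_1=0$. The space $K_2$ injects into $H_2$, and its dimension
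is the number of newforms $f$ of weight two for $\Gamma_1(p)$ with
$L(f,1)=0$.
\end{enumerate}
In particular, the ideal of $X_1(p)$ is generated by quadrics and cubics.
\end{theorem}

\begin{proof}
\emph{Degrees one and two.} We have $K_1=0$ by \eqref{invertible}. The
space $U_2$ is spanned by $2m+2$ elements $t_a,w_a$, which satisfy
$w_0=t_0$ and \eqref{trace}. So $\dim U_2\le2m$. By \eqref{expansion},
$\mu(U_2)$ is spanned by $E_2$ and all Eisenstein series of weight two, so
it has dimension $2m$. Hence $K_2\cap U=0$, and Lemma \ref{rank2} gives
$\dim A_2=d_2+2m-1=\dim\MMM_2(p)$. The kernel and cokernel of
$\mu:A_2\to\MMM_2(p)$ thus have the same dimension, which proves (c).

\emph{Degree three.} Let $\Phi$ be a linear form on $U_3=J_3^1$ that kills
the span of the $e_{11}(a)$ and $e_{02}(a)$. This span has dimension at
most $2m$. By the part of \eqref{fay} of bidegree $(0,1)$, the function
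$\Phi(t_{a_1}s_{a_2})y_1+\Phi(s_{a_1}t_{a_2})y_2$ is a symbol, and it
determines $\Phi$. So $\dim U_3\le d_3+3m$ by Lemma \ref{rank2}.

On the other hand, $\mu(U_3)$ contains the cusp forms of weight three. It
contains the Eisenstein series, which are spanned by the images of the
$e_{20}(a)$ and $e_{02}(a)$, and it contains $E_2\,\mu(A_1)$. So it equals
$\mu(\tA_3)=\MMM_3(p)\oplus E_2\,\mu(A_1)$, which has dimension $d_3+3m$.
Therefore $\tA_3=U_3\oplus K_3$, and (b) follows from Proposition
\ref{higher}(a).

\emph{Degree four.} The space $J^2_4$ is spanned by the $t_at_b$,
$e_{02}(a)s_b$, $e_{12}(a)$ and $e_{03}(a)$. As before, a linear form on it
that kills the last two families is determined by a symbol, now in
$\SSS_2(P_{02})$. The $e_{12}(a)$ lie in $D\tA_2$, and the $e_{03}(a)$ span
a space of dimension at most $m+1$. So the image of $J_4^2$ in
$\tA_4/D\tA_2$ has dimension at most $d_4+m+1$. Since
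$\tA_4=A_4\oplus t_0\tA_2$, Proposition \ref{wt4} gives
$$\dim A_4\le\dim\tA_4/D\tA_2\le(d_4+m+1)+(m-1)=\dim\MMM_4(p).$$
As $\mu$ is onto in this degree, $K_4=0$.

\emph{Higher degrees.} Let $\mathscr I$ be the ideal sheaf of $X=X_1(p)$ in
$\PP^{m-1}$. Surjectivity in degree three gives $H^1(\mathscr I(3))=0$.
The bundle $\mathscr O_X(2)$ is the canonical bundle twisted by the cusps.
So $H^1(\mathscr O_X(2))=0$, and hence $H^2(\mathscr I(2))=0$. Thus
$\mathscr I$ is $4$-regular, and the ideal of $X$ is generated in degrees
at most four \cite[Lecture 14]{Mu}. It follows that $K_k=A_{k-4}K_4=0$ for
all $k\ge4$.
\end{proof}

\section{Composite levels}\label{composite}

We return to an arbitrary $N\ge5$.

\begin{theorem}\label{all.levels}
The forms $s_a$ define an isomorphism $X_1(N)\to\Proj A(N)$.
\end{theorem}

\begin{proof}
By Lemma \ref{five}, a point of $\Spec A$ with values in $\CC$ or
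$\CC[\epsilon]/\epsilon^2$ gives a cubic $E:Y^2=4X^3-g_2X-g_3$ and points
$p_a=(\wp_a,\wp'_a)$ on it, with $p_{-a}=(\wp_a,-\wp'_a)$. By a
\emph{triple} we mean nonzero $a,b,c$ with $a+b+c=0$. For each triple
there is a line $Y=\lambda X+\nu$ of slope $\lambda=-2(s_a+s_b+s_c)$ which
cuts out $p_a,p_b,p_c$ in the sense of \eqref{line}. The slopes determine
the point of $\Spec A$, since an additive function from $G$ to a
$\CC$-vector space is zero.

\emph{Closed points.} Let $G'$ consist of $0$ and those $a$ for which $p_a$
is a smooth point of $E$. A line through a singular point meets $E$ there
at least twice. So $G'$ is a subgroup, and $a\mapsto p_a$ embeds it in the
group of smooth points. If $E$ is smooth, the pair $(E,p_1)$ determines
the slopes. Hence the $s_a$ map the open modular curve $Y_1(N)$
bijectively onto the part of $\Proj A$ where $E$ is smooth. If $E$ is
cuspidal, then $G'=0$, all $\wp_a$ and all slopes vanish, and the point is
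the origin.

Suppose that $E$ is nodal. Rescale the point so that $g_2,g_3$ have their
values at $q=0$, and move the node to $X=0$. Then $E$ is $Y^2=X^2+4X^3$,
and $G'$ is embedded by a character $\chi:G'\to\CC^*$. Put
$\kappa_a=\sigma(\log\chi(a))$. A triple has slope
$-2(\kappa_a+\kappa_b+\kappa_c)$ if it lies in $G'$, slope $-2\kappa_a$ if
only $a$ lies in $G'$, and slope $\pm1$ if it avoids $G'$. The first two
cases show that $s_a=\kappa_a$ on $G'\setminus\{0\}$, and that $s_b$ depends
only on $b+G'$ for $b\notin G'$.

Let $n=|G/G'|$. Define $r$ on $G/G'$ by $r(0)=0$ and
$r(b)=n(\frac12-s_b)$ otherwise. By the third case,
$r(a)+r(b)-r(a+b)\in\{0,n\}$ for all $a,b$. For $a\ne0$ both values occur,
at $b=0$ and $b=-a$. Summing over $b$, we see that
$r(a)\in\{1,\dots,n-1\}$. So $r$ induces an isomorphism
$G/G'\to\ZZ/n\ZZ$. Extend $\chi$ to $G$ and put
$$z_a=\log\chi(a)-\frac{r(a)}n\log q.$$
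This embeds $G$ in the elliptic curve with parameter $q$. The
corresponding point of $\Spec A$ has coordinates $s(z_a)-r(a)/n$, as these
give the correct slopes. When $q\to0$ they tend to $\kappa_a$ on
$G'\setminus\{0\}$ and to $\frac12-r(a)/n$ off $G'$, that is, to our $s_a$.
Thus $\Proj A$ is an irreducible curve.

\emph{Tangent spaces.} Consider a tangent vector to $\Spec A$ at a point
other than the origin. If $g_2,g_3$ and all $p_a$ are constant along it,
then so are the slopes, and the vector is zero. This is clear for a triple
whose three points do not all coincide. Otherwise $\lambda X+\nu$ is
nonzero modulo $\epsilon$, because $E$ is not cuspidal, and its square is
constant by \eqref{line}. We show that two linear conditions suffice to
make $g_2,g_3$ and the $p_a$ constant.

If $G'=G$, require $g_2$ and $g_3$ to be constant. The $p_a$ are then
constant, being torsion points in the smooth locus of a fixed curve.

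If $G'\ne G$, require $g_2$ to be constant. Some $p_b$ reduces to the node,
so the equation of $E$ forces $g_3$ to be constant. As before, $p_a$ is
constant for $a\in G'$. In the shifted coordinates,
$p_b=(X_b,Y_b)\in\epsilon\CC^2$ for $b\notin G'$. The coefficient of $X$ in
\eqref{line} gives
\begin{equation}\label{linear}
-\lambda\nu=2(X_aX_b+X_bX_c+X_cX_a),\qquad
\nu=Y_b-\lambda X_b=Y_c-\lambda X_c.
\end{equation}
If $1\le r(b)\le n-2$, then $b$ belongs to a triple outside $G'$ with
$r(a)+r(b)+r(c)=n$. Its slope reduces to $-1$, so \eqref{linear} gives
$X_b+Y_b=0$. Applying this to $-b$ as well, we get $p_b=0$ for
$2\le r(b)\le n-2$.

For a triple with only $a\in G'$ we have $4X_a\equiv\lambda^2-1\not\equiv0$
modulo $\epsilon$. By \eqref{linear}, $p_b=0$ then implies $p_c=0$. So it
suffices to make a single $p_b$ with $r(b)=1$ vanish. For $n\ge3$ this is
one condition, since $X_b+Y_b=0$. For $n=2$ take $b=c=1$ and $a=-2$. Then
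\eqref{linear} reads $X_b=\lambda Y_b$, and again one condition is enough.

So $\Proj A$ is a smooth irreducible projective curve birational to
$Y_1(N)$, and the theorem follows.
\end{proof}

The next proposition uses the comultiplication of \cite{KPT}.

\begin{proposition}\label{unbounded}
Let $p\ge5$ be a prime with $K_d(p)\ne0$. Then $K_k(p^r)\ne0$ for all
$r\ge1$ and $d\le k\le dr$. In particular, $K_k(37^r)\ne0$ for
$2\le k\le2r$.
\end{proposition}

\begin{proof}
For a subgroup $G'\subset G$, send $s_a$ to $s_a\otimes1$ if $a\in G'$, and
to $1\otimes s_{a+G'}$ otherwise. This defines a surjection
$H(G)\to H(G')\otimes H(G/G')$. Indeed, the only relations to check are
those with $a\in G'$ and $b,c\notin G'$, and these map to
$-1\otimes s_{b+G'}^2=0$. By iteration we get a surjection
$A(p^r)\to H(\ZZ/p\ZZ)^{\otimes r}$.

The inclusion $\ZZ/p\ZZ\subset\ZZ/p^r\ZZ$ gives a map $A(p)\to A(p^r)$ that
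commutes with $\mu$. A nonzero $u\in K_d(p)$ has nonzero image in
$H(\ZZ/p\ZZ)$ by Theorem \ref{main}. The image of the ideal $K(p^r)$
contains $u\otimes H(\ZZ/p\ZZ)^{\otimes(r-1)}$, which is nonzero in all
degrees from $d$ to $dr$. Finally, $K_2(37)\ne0$, because there is a
newform of weight two and level $37$ with root number $-1$.
\end{proof}

\begin{remark}
1) The computations of \cite{KPT} give $\dim H_3=1$ for $p=43$ and $p=59$.
In view of Theorem \ref{main}(b), the first value agrees with the
independent computation in \cite{BGP}. For $p=59$ no newform of weight two
has $L(f,1)=0$, by the computations of \cite{CES}. So $K_2=0$ there, and
the ideal of $X_1(59)$ needs a cubic generator.
\hfill\par 2) For composite $N$ we have not determined the last degree in
which $K(N)$ is nonzero. By Proposition \ref{unbounded} with $p=43$, it can
be as large as three times the number of prime factors of $N$, counted with
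multiplicity. We do not know whether it can be larger.
\end{remark}

\end{document}
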